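# Optimal strong approximation of periodic jump-diffusions by stable Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franke proved that an SDE with smooth periodic coefficients, driven by symmetric α-stable noise with 1<α<2, converges weakly after rescaling to a stable process. We determine the optimal exponents in this theorem, for all α∈(0,2), Lipschitz coefficients and any non-degenerate strictly stable noise. Up to logarithms, the Prokhorov rate in the uniform norm is $T^{-\min\{1/(2\alpha+1),\,(2-\alpha)/\alpha\}}$, and an almost sure invariance principle holds with error $t^{\max\{1/(2\alpha),\,(\alpha-1)/(4-\alpha)\}}$. Neither exponent can be improved, for any α.

## 1. Introduction

### 1.1 Setting

Let $0<\alpha<2$. Let $L$ be a strictly α-stable Lévy process in $\mathbb R^d$, with $Ee^{i\xi\cdot L_t}=e^{t\psi(\xi)}$ and Lévy measure
$$\nu(dy)=\mu(d\theta)\,r^{-1-\alpha}dr,\qquad y=r\theta .$$
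We assume that the support of μ spans $\mathbb R^d$. The measure μ may be singular or non-symmetric.

Let $b:\mathbb R^d\to\mathbb R^d$ and $\sigma:\mathbb R^d\to GL_d(\mathbb R)$ be Lipschitz and $\mathbb Z^d$-periodic. Other lattices reduce to this one by a linear change of variables. Consider
$$dX_t=b(X_t)\,dt+\sigma(X_{t-})\,dL_t, \tag{1}$$
with $X_0$ independent of $L$. Let $P_t$ be the semigroup of $X$ on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. By Lemma 3 below, it has a unique invariant probability π.

Let $\nu_x$ be the image of ν under $y\mapsto\sigma(x)y$. Let $Z$ be the strictly α-stable process with exponent $\int\psi(\sigma(x)^{\mathsf T}\xi)\pi(dx)$. Its Lévy measure is $\int\nu_x\,\pi(dx)$. Put
$$\tilde X_t=X_t-X_0-t\pi(b),\qquad \|\omega\|_T=\sup_{t\le T}|\omega_t|.$$

### 1.2 Earlier results

Franke [1] proved that $(T^{-1/\alpha}\tilde X_{Tt})_{t\geq0}$ converges weakly to $Z$ when $1<\alpha<2$, μ is symmetric and $b,\sigma\in C^3$. Later qualitative results include the following.

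- Huang, Duan and Song [2] allow Hölder drifts, for isotropic noise with α>1.
- Chen, Chen, Kumagai and Wang [3] treat non-symmetric Lévy-type processes of every index, under ergodicity and corrector hypotheses.
- Kremp and Perkowski [4] allow distributional drifts, for additive noise with α>1.

The strongest quantitative results I know are those of Chen, Chen, Kumagai and Wang [5, 6] and of Piatnitski, Sloushch, Suslina and Zhizhina [7]. They concern resolvents and Dirichlet problems for *symmetric* operators. In our time scale, the basic resolvent rate is $T^{-\min\{1,(2-\alpha)/\alpha\}}$, with logarithms at α=1, and [6, 7] add higher-order corrections. These results do not give rates for the law of the path.

Path-space rates with stable limits are known for processes with independent increments; see [8, 9]. To my knowledge, no path-space rate and no almost sure invariance principle was known for (1), even under Franke's hypotheses.

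### 1.3 New results

Define
$$\rho_T=\inf\{\varepsilon>0:\ \text{some coupling satisfies }P(\|\tilde X-Z\|_T>\varepsilon T^{1/\alpha})\le\varepsilon\}.$$
This is the coupling form of the Prokhorov distance, in the uniform norm, between $(T^{-1/\alpha}\tilde X_{Tt})_{t\le1}$ and $(Z_t)_{t\le 1}$. It dominates the Prokhorov distance for the Skorokhod metric. Set
$$\gamma=\min\Big\{\frac1{2\alpha+1},\frac{2-\alpha}{\alpha}\Big\},\qquad \kappa=\max\Big\{\frac1{2\alpha},\frac{\alpha-1}{4-\alpha}\Big\}.$$
The formula for γ changes branch at $\alpha_1=(1+\sqrt5)/2$. The formula for κ changes branch at $\alpha_2=(1+\sqrt{33})/4$.

**Theorem 1.** There is a constant $C$ such that, for every initial law:

(a) $\rho_T\le CT^{-\gamma}(\log T)^C$ for all $T\ge3$.

(b) $X$ and $Z$ can be constructed on one probability space so that, almost surely,
$$X_t=X_0+t\pi(b)+Z_t+O\big(t^{\kappa}(\log t)^C\big)\qquad(t\to\infty).$$

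Since κ<1/α, this contains Franke's theorem. For α>1 we even have κ<1/2. The error is then smaller than the diffusive scale $t^{1/2}$ of the corrector martingale discarded in [1].

To state the lower bounds, suppose first that α>1. Put $\chi=\int_0^\infty(P_tb-\pi(b))\,dt$. With $X_0\sim\pi$, define
$$Q^\infty=\int_0^1\sigma(X_{s-})\,dL_s,\qquad K^\infty=\chi(X_1)-\chi(X_0)+\int_0^1(b(X_s)-\pi(b))\,ds,$$
$$D=E\big[Q^\infty\otimes K^\infty+K^\infty\otimes Q^\infty+K^\infty\otimes K^\infty\big].$$
This matrix is finite, because $Q^\infty$ is integrable and $K^\infty$ is bounded. For Brownian noise, the same formula gives the drift's correction to the diffusivity. Franke observed that this correction is absent from the stable limit. It nevertheless determines the rate for large α.

**Theorem 2.** The following bounds hold for some $c>0$ and all large $T$.

(a) Let $0<\alpha<2$. Suppose that ν is absolutely continuous and $\int_{\mathbb T^d}\nu_x\,dx\ne\int\nu_x\,\pi(dx)$. Then $\rho_T\ge cT^{-1/(2\alpha+1)}$, and every coupling satisfies
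$$P\big(\|\tilde X-Z\|_T\ge cT^{1/(2\alpha)}\big)\ge c.$$

(b) Suppose that α>1 and $D\ne0$. If $\alpha>\alpha_1$, then $\rho_T\ge cT^{-(2-\alpha)/\alpha}$. If $\alpha>\alpha_2$, every coupling satisfies
$$P\big(\|\tilde X-Z\|_T\ge cT^{(\alpha-1)/(4-\alpha)}\big)\ge \tfrac12.$$

Moreover, there are examples with isotropic noise and smooth coefficients that satisfy the hypothesis of (a) for each α and $d\ge1$, and examples that satisfy the hypothesis of (b) for each α>1 and $d\ge2$.

Thus, for every α∈(0,2) and $d\geq 2$, Theorem 1 becomes false with $o(T^{-\gamma})$ in (a) or $o(t^\kappa)$ in (b). I do not claim that the logarithms are needed, or that γ is optimal for the weaker Skorokhod metric.

### 1.4 Method and quoted tools

We first replace $X$ by its large jumps plus an independent Gaussian walk. This uses the classical corrector method, as in [1], together with blocking and maximal coupling. The resulting walk has slightly the wrong covariance.

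The main step, in Section 5, hides this discrepancy in the sizes of the large jumps. Its dyadic structure is inspired by the Komlós–Major–Tusnády construction. It also uses the interpretation of heat flow as transport along a logarithmic derivative, familiar from optimal transport.

Besides standard facts on Lipschitz SDEs [10], we use three results.

**Zaitsev's theorem** [11]. Let $\xi_1,\dots,\xi_n$ be i.i.d. centred vectors with $A^{-1}\mathrm{Id}\le\operatorname{Cov}\xi_1\le A\,\mathrm{Id}$ and $Ee^{|\xi_1|/A}\le A$. They can be coupled with i.i.d. centred Gaussian vectors $G_i$ of the same covariance so that
$$P\Big(\max_{k\le n}\Big|\sum_{i\le k}(\xi_i-G_i)\Big|>C\log(n+1)+u\Big)\le e^{-cu},\qquad u\geq 0.$$
The constants depend only on $A$ and $d$. (By Cauchy's estimates, the normalized law belongs to Zaitsev's class $\mathcal A_d(\tau)$, with $\tau=\tau(A,d)$.)

**Strassen's theorem** [12]. Let $m,m'$ be probabilities on a complete separable metric space. Suppose that $m(\Gamma)\le m'\{\operatorname{dist}(\cdot,\Gamma)\le u\}+\varepsilon$ for every closed Γ. Then they have a coupling in which the distance exceeds $u$ with probability at most ε.

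**The Sobolev area inequality** [13]. If Φ is a continuous $W^{1,p}$ map from a cube in $\mathbb R^d$ to $\mathbb R^d$, with $p>d$, then $|\Phi(\Gamma)|\le\int_\Gamma|\det\nabla\Phi|$ for Borel Γ.

All random elements take values in Polish spaces. Couplings are glued using regular conditional distributions, and conditional couplings are chosen measurably. Constants $c,C$ may change from line to line.

## 2. Uniform ergodicity

Let $L^R$ be $L$ with its jumps of size greater than $R$ removed. The *truncated equation* is (1) driven by $L^R$. Denote its semigroup on $\mathbb T^d$ by $P^R_t$.

**Lemma 3.** For all large $R$, the semigroups $P_t$ and $P_t^R$ have unique invariant probabilities π and $\pi_R$. Uniformly in $x$ and $R$,
$$\|P_t(x,\cdot)-\pi\|_{TV}+\|P^R_t(x,\cdot)-\pi_R\|_{TV}\le Ce^{-ct},\qquad \|\pi_R-\pi\|_{TV}\le CR^{-\alpha}.$$

*Proof.* We first describe how to prescribe finitely many jumps. Let $n_1,\dots,n_m$ be nonzero finite measures supported in a ball $\{|y|\le r_0\}$, with $\sum n_j\le\nu$. Split $L$ into independent parts: compound Poisson processes with jump measures $n_j$, the jumps larger than $r_0$, and a Lévy process $L'$ with bounded jumps.

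Let $0<\eta\le1$. With positive probability, $[0,\eta]$ contains no jump larger than $r_0$ and exactly one jump $y_j$ from each $n_j$, in the order $1,\dots,m$. Condition on this event and on the times of these jumps. Then $X_\eta=\Phi(x;y)$, where $x=X_0$, $y=(y_1,\dots,y_m)$, and Φ is a random map depending on $L'$.

Let $\Phi_0(x;y)$ be the result of applying only the maps $z\mapsto z+\sigma(z)y_j$, in order. Kunita's moment inequality and Gronwall's lemma give, for $p\ge2$,
$$E|\Phi(x;y)-\Phi(x;y')|^p\le C|y-y'|^p,\qquad E|\Phi(x;y)-\Phi_0(x;y)|^p\le C\eta. \tag{2}$$
These bounds are uniform in $x$, η, the jump times, and $|y_j|,|y_j'|\le r_0$.

*Step 1: a local lower bound.* Choose linearly independent $\theta_1,\dots,\theta_d\in\operatorname{supp}\mu$. Take $m=d$. Let $n_j$ be a small multiple of the product of μ, restricted to the ε-neighbourhood of $\theta_j$, and the uniform law of the radius on $[\varepsilon,2\varepsilon]$.

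Condition also on the directions. The vector $r$ of radii is uniform on $\mathcal Q=[\varepsilon,2\varepsilon]^d$ and independent of $L'$. Regard Φ and $\Phi_0$ as functions of $r$, and put $Ar=\sigma(0)\sum r_j\theta_j$. For $|x|\le\varepsilon^2$ we have $\sup_{\mathcal Q}|\Phi_0-A|\le C\varepsilon^2$.

The set $A\mathcal Q$ contains a ball of radius $2c_0\varepsilon$, with $c_0$ independent of ε. Let $B$ be the concentric ball of radius $c_0\varepsilon$. Fix ε so small that $C\varepsilon^2\le c_0\varepsilon/2$ and $B$ embeds in the torus.

Take $p=2d$. By (2), Φ has a continuous version with $E\int_{\mathcal Q}|\nabla\Phi|^{p}\le C$. Apply the inequality $\|f\|_\infty^2\le C\|f\|_{L^p}\|f\|_{W^{1,p}}$ to $\Phi-\Phi_0$. By (2), we can fix η so that $\sup_{\mathcal Q}|\Phi-A|\le c_0\varepsilon$ with probability at least 1/2.

On that event $B\subset\Phi(\mathcal Q)$. Indeed, for $w\in B$, Brouwer's theorem applies to $r\mapsto A^{-1}(w+Ar-\Phi(r))$. The area inequality and Cauchy–Schwarz now give
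$$\tfrac12|\Gamma\cap B|\le E\int_{\Phi^{-1}(\Gamma)}|\det\nabla\Phi|\le C\big(E|\Phi^{-1}(\Gamma)|\big)^{1/2}.$$
Removing the conditioning, we obtain
$$P_\eta(x,\Gamma)\ge c|\Gamma\cap B|^2\qquad(|x|\le\varepsilon^2). \tag{3}$$

*Step 2: full support.* Fix $x$, and let $S\subset\mathbb T^d$ be the support of $P_1(x,\cdot)$. Let $z\in S$ and $0\neq y\in\operatorname{supp}\nu$, and let $O$ be a neighbourhood of $z+\sigma(z)y$.

Apply (2) with $m=1$ and $n_1$ concentrated near $y$. It gives an open neighbourhood $U$ of $z$ such that $P_\delta(\cdot,O)>0$ on $U$ for all small δ. Also $P_{1-\delta}(x,U)>0$ for small δ, since $X_{1-}=X_1$ almost surely. Hence $z+\sigma(z)y\in S$.

In particular, $z+r\sigma(z)\theta_j\in S$ for $r>0$. On a torus, the closure of a ray contains the whole line, so this holds for every real $r$. Composing these $d$ moves gives a continuous map into $S$ of the form
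$$r\mapsto z+\sigma(z)\sum r_j\theta_j+O(|r|^2).$$
By Brouwer's theorem, its image contains a neighbourhood of $z$. Thus $S$ is open and closed, and $S=\mathbb T^d$.

*Step 3: contraction.* The function $x\mapsto P_1(x,\{|z|<\varepsilon^2\})$ is positive. It is lower semicontinuous by the Feller property, so it has a positive lower bound. By (3), $P_{1+\eta}(x,\Gamma)\ge c|\Gamma\cap B|^2$ for every $x$.

Either Γ or its complement contains half of $B$. Therefore
$$\sup_{x,x'}\|P_2(x,\cdot)-P_2(x',\cdot)\|_{TV}\le1-c.$$
The original and truncated solutions agree until the first removed jump, so $\|P_t^R(x,\cdot)-P_t(x,\cdot)\|_{TV}\le CtR^{-\alpha}$. The same contraction therefore holds for $P_2^R$, uniformly for large $R$. This proves existence, uniqueness and exponential convergence. Finally,
$$\|\pi_R-\pi\|_{TV}\le(1-c)\|\pi_R-\pi\|_{TV}+CR^{-\alpha}.\qquad\blacksquare$$

## 3. The truncated process

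Put $h=R^\alpha$ and $\beta=1+R^{1-\alpha}$. Note that
$$\beta^2\le CR^2/h. \tag{4}$$
By scaling, $a_R:=EL^R_1=R^{1-\alpha}a_1$. Define
$$b_R=b+\sigma a_R,\qquad \bar b_R=\pi_R(b_R),\qquad \chi_R=\int_0^\infty(P^R_tb_R-\bar b_R)\,dt.$$
By Lemma 3, $\chi_R$ is continuous and $|\chi_R|\le C\beta$.

For a solution $Y$ of the truncated equation, the processes
$$Q_t=\int_0^t\sigma(Y_{s-})\,d(L^R_s-sa_R),\qquad K_t=\chi_R(Y_t)-\chi_R(Y_0)+\int_0^t(b_R(Y_s)-\bar b_R)\,ds$$
are martingales. Their sum is
$$M_t=Y_t-Y_0+\chi_R(Y_t)-\chi_R(Y_0)-t\bar b_R. \tag{5}$$
Let
$$\Sigma=\int\int_{|y|\le1}(\sigma(x)y)^{\otimes2}\,\nu(dy)\,\pi(dx).$$
This matrix is positive definite.

**Lemma 4.** (i) For every initial law and $|\xi|\le1/R$, we have $Ee^{\xi\cdot M_t}\le e^{C(t+1)/h}$.

(ii) If $Y_0\sim\pi_R$, then $\operatorname{Cov}M_t=t(R^{2-\alpha}\Sigma+D_R)$ for a symmetric matrix $D_R$. For α>1, $D_R\to D$ as $R\to\infty$. For α≤1, $|D_R|\le CR^{2-2\alpha}\log R$.

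*Proof.* (i) The jumps of $Q$ are bounded by $CR$, and its predictable variance is at most $CtR^2/h$. The exponential supermartingale gives $Ee^{2\xi\cdot Q_t}\le e^{Ct/h}$.

Increments of $K$ over intervals of length at most one are bounded by $C\beta$. Hoeffding's lemma and (4) give $Ee^{2\xi\cdot K_t}\le e^{C(t+1)/h}$. Now apply Cauchy–Schwarz.

(ii) The martingale $M$ has stationary increments, so its covariance is linear in $t$. By Lemma 3, $\operatorname{Cov}Q_1=R^{2-\alpha}\Sigma+O(R^{2-2\alpha})$. Hence
$$D_R=E[Q_1\otimes K_1+K_1\otimes Q_1+K_1\otimes K_1]+O(R^{2-2\alpha}).$$
We have $|K_1|\le C\beta$ and $E|Q_1|\le C+C\int_{1<|y|\le R}|y|\,\nu(dy)$. This proves the bound for α≤1.

Let α>1. Then $a_R\to0$, and $\chi_R\to\chi$ uniformly by Lemma 3 and dominated convergence. The stationary versions of $X$ and $Y$ can be coupled, with the same $L$, so that they agree on $[0,1]$ with probability $1-O(1/h)$. Thus $(Q_1,K_1)-(Q^\infty,K^\infty)\to0$ in probability.

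The variables $K_1$ are uniformly bounded. By the Burkholder inequality, the $Q_1$ are bounded in $L^p$ for $1<p<\alpha$. Hence $D_R\to D$. ∎

We shall use the following consequence of (i). Let $M$ be a concatenation of martingales (5) over consecutive deterministic intervals, with arbitrary restarts of $Y$ at their endpoints. Let $W$ be a union of $m$ disjoint intervals of total length $w$, none with a restart in its interior. Iterating (i) and applying Doob's inequality gives
$$P\Big(\sup_t\Big|\int_0^t1_W\,dM\Big|>Ru\Big)\le C\exp\{C(w+m)/h-cu\}. \tag{6}$$

## 4. Reduction to independent increments

From now on, $T$ is large, $T$ and $h$ are powers of two, and
$$T^{1/2}\le h\le T,\qquad R=h^{1/\alpha},\qquad \ell=(\log T)^2.$$
In particular, $T/h\le h$. We write $a\preceq a'$ for $a\le C(\log T)^Ca'$. A quantity is *negligible* if it is $O(T^{-A})$ for every $A$, and an event is negligible if its probability is. These bounds are uniform in the parameters and in the initial law.

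Let $(\tau_i,y_i)_{1\le i\le n}$ be the times and values of the jumps of $L$ larger than $R$ in $[0,T]$. Let $U_i$ be i.i.d. with law π, independent of these jumps. For $0\le s\le1$, put
$$J_t=\sum_{\tau_i\le t}\sigma(U_i)y_i+t\pi(\sigma)a_R,\qquad V^s_t=J_t+\sum_{1\le k\le t/h}G^s_k.$$
Here the $G_k^s$ are i.i.d. centred Gaussian vectors, independent of $J$, with covariance $R^2\Sigma+shD_R$. By Lemma 4, $h|D_R|=o(R^2)$, so these covariances are comparable to $R^2\mathrm{Id}$.

**Proposition 5.** (i) $X$ and $V^1$ can be coupled, with $V^1$ independent of $X_0$, so that
$$P(\|\tilde X-V^1\|_T>CR\ell^2)\preceq T/h^2.$$

(ii) $Z$ and $V^0$ can be coupled so that $P(\|Z-V^0\|_T>CR\ell^2)$ is negligible.

*Proof. Step 1: decomposition.* Let $\mathcal G$ be generated by $X_0$ and the $(\tau_i,y_i)$. Given $\mathcal G$, the process $X$ solves the truncated equation between the times $\tau_i$. Concatenate the corresponding martingales to obtain $M=Q+K$. With $g(x,y)=\chi_R(x+\sigma(x)y)-\chi_R(x)$, we have
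$$K_t=\chi_R(X_t)-\chi_R(X_0)-\sum_{\tau_i\le t}g(X_{\tau_i-},y_i)+\int_0^t(b_R(X_s)-\bar b_R)\,ds.$$
Taking expectations in the case $X_0\sim\pi$ yields the identity
$$\bar g:=\int\int_{|y|>R}g(x,y)\,\nu(dy)\pi(dx)=\pi(b_R)-\bar b_R.$$
Substituting in (1), we obtain for every initial law
$$\tilde X_t=\sum_{\tau_i\le t}\sigma(X_{\tau_i-})y_i+t\pi(\sigma)a_R+M_t+\Big(\sum_{\tau_i\le t}g(X_{\tau_i-},y_i)-t\bar g\Big)+O(\beta). \tag{7}$$

*Step 2: decoupling.* Put $\tau_0=0$. Let $\mathcal E\in\mathcal G$ be the event that $n\le Ch$ and $\tau_i-\tau_{i-1}>\ell$ for all $1\le i\le n$. The $\tau_i$ form a Poisson process of rate $O(1/h)$. So, for large $C$, $P(\mathcal E^c)\preceq T/h^2$.

Call the $\tau_i$ and the multiples of $h$ *cut points*. Let $W\subset[0,T]$ be their open ℓ-neighbourhood. Call the components of $[0,T]\setminus W$ *good intervals*. The *piece* of a process on an interval consists of its initial position modulo $\mathbb Z^d$ and its increments on that interval.

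Condition on $\mathcal G$, and assume $\mathcal E$. List chronologically the pieces of $X$ on the good intervals and the positions $X_{\tau_i-}\bmod\mathbb Z^d$. Each item is preceded by an interval of length ℓ on which $X$ follows the truncated equation. All earlier items are determined by the start of that interval.

Apply Lemma 3 successively. It shows that the joint law of the items is within total variation distance
$$Che^{-c\ell}+Cn/h$$
of a product law, under which the pieces are stationary truncated pieces and the positions have law π. The term $Cn/h$ accounts for replacing $\pi_R$ by π at the $n$ positions.

Independently of $\mathcal G$ and the $U_i$, run independent stationary truncated processes on the blocks $[(k-1)h,kh]$. Let $M'$ be the concatenation of their martingales (5). Every good interval lies in one block. By the same argument, the pieces of these processes on the good intervals are jointly within $Che^{-c\ell}$ of independent stationary pieces.

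Take a maximal coupling conditionally on $\mathcal G$, and use $En\le CT/h$. Except on an event of probability $\preceq T/h^2$:

- $X_{\tau_i-}=U_i$ modulo $\mathbb Z^d$ for all $i\le n$;
- by (5), $M$ and $M'$ have the same increments on every good interval.

The conditional law of $(M',(U_i)_{i\ge1})$ does not depend on $\mathcal G$. Hence $M'$, $(U_i)$ and $\mathcal G$ are independent in this coupling.

*Step 3: the errors.* On $\mathcal E$, the set $W$, split at the cut points, consists of $O(h)$ intervals of total length $O(h\ell)$. Apply (6) conditionally on $\mathcal G$, with $u=\ell^2$, to $M$ and to $M'$ separately. When the coupling succeeds, it follows that $\|M-M'\|_T\le2R\ell^2$ outside a negligible event.

The process $\sum_{\tau_i\le t}g(U_i,y_i)-t\bar g$ is a compensated compound Poisson process. Its jumps are bounded by $CR$. By (4), its variance at time $T$ is at most $C\beta^2T/h\le CR^2$. The exponential maximal inequality bounds its supremum by $R\ell$ outside a negligible event.

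Therefore (7) gives
$$P(\|\tilde X-J-M'\|_T>CR\ell^2)\preceq T/h^2.$$

*Step 4: Gaussian approximation.* The block increments of $M'$ are i.i.d. and centred, with covariance $R^2\Sigma+hD_R$. By Lemma 4, after division by $R$ they satisfy Zaitsev's hypotheses with a fixed $A$. We can therefore couple their partial sums with those of $(G^1_k)$, with error at most $R\ell$ outside a negligible event. By (6), the oscillations of $M'$ within the blocks satisfy the same bound.

Sample $(G_k^1)$ conditionally on $M'$ alone. It is then independent of $(J,X_0)$. This proves (i).

For (ii), the Lévy–Khinchin formula shows that $Z$ has the law of $J+\bar M$. Here $\bar M$ is an independent centred Lévy process, with jumps bounded by $CR$ and $\operatorname{Cov}\bar M_h=R^2\Sigma$. It satisfies the exponential bound of Lemma 4(i), so Step 4 applies to it. ∎

## 5. Absorbing the covariance discrepancy

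**Proposition 6.** (i) If α≤1, then $V^0$ and $V^1$ can be coupled so that $P(\|V^0-V^1\|_T>R)$ is negligible.

(ii) If α>1 and $H\in[h,T]$ is a power of two, they can be coupled so that
$$P\big(\|V^0-V^1\|_T>C\ell^3H^{1-1/\alpha}\big)\preceq\big(TH^{1-4/\alpha}\big)^{1/2}.$$

*Proof of (i).* Use the same $J$ and the same standard Gaussian vectors for both processes. The square roots of the two covariance matrices differ by at most $Ch|D_R|/R\le CRh^{-1}\log R$. A standard Gaussian walk with $T/h\le h$ steps stays below $\ell\sqrt h$ outside a negligible event. The product of these two bounds is at most $R$ for large $T$.

*Proof of (ii). Step 1: selecting adjustable jumps.* Write the jumps of $J$ as $rv$, where $v=\sigma(U)\theta$. They form a Poisson process with intensity
$$dt\,\lambda(dv)\,r^{-1-\alpha}1_{r>R}\,dr.$$
Here λ is a fixed finite measure whose support spans $\mathbb R^d$. Choose disjoint bounded sets $O_1,\dots,O_d$ of positive λ-measure, such that the matrices with columns $v_j\in O_j$ have uniformly bounded inverses.

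Let $q$ be the probability density on $(1,\sqrt2)$ proportional to $e^{-f}$, where $f(r)=1/((r-1)(\sqrt2-r))$. Extended by zero, it is smooth. Since $|f'|\le Cf^2$ and $|f''|\le Cf^3$, a variable ζ with density $q$ satisfies
$$P(|(q'/q)(\zeta)|>x)\le Ce^{-c\sqrt x},\qquad E\,(q''/q)(\zeta)^2<\infty. \tag{8}$$

Put $R_k=2^{k/\alpha}R$ for $k\ge0$. The intervals $(R_k,\sqrt2R_k)$ are disjoint. On each of them,
$$r^{-1-\alpha}\ge c(2^kh)^{-1}R_k^{-1}q(r/R_k).$$
We can therefore realize the jumps of $J$ as a superposition of independent Poisson processes: one of each *type* $(k,j)$, and a remainder. Jumps of type $(k,j)$ occur at rate at least $c/(2^kh)$ and have $v\in O_j$. Their radii have the law of $R_k\zeta$ and are independent of all other data.

An interval of *level* $k$ is an interval $I=((i-1)2^kh,\,i2^kh]\subset(0,T]$, where $i$ is an integer and $0\le k\le k_*:=\log_2(H/h)$. Put $k_0=\lceil\log_2\ell\rceil$.

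Except with probability $CTe^{-c\ell}$, every interval of level $k\ge k_0$ contains a jump of type $(k-k_0,j)$ for each $j$. Select the first such jump. Distinct pairs $(I,j)$ select distinct jumps.

Condition on all the data defining $J$ except the selected radii, and assume that all selections are possible. Let $z$ be the finite-dimensional vector formed by the selected radii and the $G^s_k$. It has a smooth product density $p_s$, in which only the Gaussian factors depend on $s$. Moreover,
$$V^s=\text{a fixed path}+\Lambda z,$$
with Λ linear and independent of $s$. Since the jump times are almost surely distinct, $\|z\|:=\|\Lambda z\|_T$ is a norm.

*Step 2: shifts.* For a unit vector $e\in\mathbb R^d$ and an interval $I$ of level $k$, define a vector $w_I=w_I(e)$ in $z$-space as follows.

- If $k<k_0$, it adds $e$ to the Gaussian increment at the right endpoint of $I$.
- If $k\ge k_0$, it adds $c_1,\dots,c_d$ to the radii selected for $I$. The coefficients solve $\sum c_jv_j=e$, where the $v_j$ belong to the selected jumps.

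In both cases $w_I$ involves only coordinates located in $I$. The path $\Lambda w_I$ is zero before $I$, equals $e$ after $I$, and is bounded by $C$.

Put $r_k=(2^kh/\ell)^{1/\alpha}$. The coordinates moved by $w_I$ have scale $R$ in the first case and $R_{k-k_0}$ in the second. In both cases this scale is at least $cr_k$. By (8) and its Gaussian analogue, under $p_s$,
$$P\big(r_k|\partial_{w_I}\log p_s|>x\big)\le Ce^{-c\sqrt x},\qquad E\big(\partial_{w_I}^2p_s/p_s\big)^2\le Cr_k^{-4}. \tag{9}$$

*Step 3: a telescoping identity.* Diagonalize $D_R=\sum_j\delta_j\,e_j\otimes e_j$. By Lemma 4, $|\delta_j|\le C$. In sums over $j$, we write $w_I$ for $w_I(e_j)$. The Gaussian heat equation reads
$$\partial_sp_s=\frac12\sum_j\delta_j\sum_{I\text{ of level }0}|I|\,\partial_{w_I}^2p_s.$$
Let $\hat I$ denote the parent of $I$. The lengths of two children sum to the length of their parent, so
$$\sum_{\text{level }0}|I|\,\partial^2_{w_I}=\sum_{\text{level }k_*}H\,\partial^2_{w_I}+\sum_{\text{level}<k_*}|I|\,\partial_{w_I-w_{\hat I}}\,\partial_{w_I+w_{\hat I}}.$$
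Consequently,
$$\partial_sp_s=-\operatorname{div}(p_sA_s)+p_sB_s, \tag{10}$$
where
$$A_s=-\frac12\sum_j\delta_j\sum_{\text{level}<k_*}|I|\,\big(\partial_{w_I+w_{\hat I}}\log p_s\big)(w_I-w_{\hat I}),$$
$$B_s=\frac H2\sum_j\delta_j\sum_{\text{level }k_*}\frac{\partial^2_{w_I}p_s}{p_s}.$$
We set both to zero on $\{p_s=0\}$, where all derivatives of $p_s$ vanish.

The path $\Lambda(w_I-w_{\hat I})$ is bounded by $C$ and vanishes outside $\hat I$. So at any given time, only two intervals of each level contribute to $\Lambda A_s$. Let $S$ be the maximum of $r_k|\partial_{w_I}\log p_s|$ over all $I$ and $j$. Since α>1,
$$\|A_s\|\le CS\sum_{k<k_*}\frac{2^kh}{r_k}\le C_0S\ell H^{1-1/\alpha}.$$
By (9), $P(S>x)\le CTe^{-c\sqrt x}$. With $u=C_0\ell^3H^{1-1/\alpha}$, it follows that
$$E(\|A_s\|/u-1)_+\le E(S/\ell^2-1)_+\quad\text{is negligible.} \tag{11}$$

For fixed $j$, the $T/H$ summands in $B_s$ depend on disjoint groups of coordinates. They are therefore independent. They are centred, because $\int\partial_{w_I}^2p_s=0$. By (9),
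$$E|B_s|\le CH(T/H)^{1/2}r_{k_*}^{-2}\preceq\big(TH^{1-4/\alpha}\big)^{1/2}. \tag{12}$$

*Step 4: the coupling.* Let Γ be a nonempty closed set in $z$-space, and let $\Delta(z)$ be the distance from $z$ to Γ in the norm $\|\cdot\|$. Choose a smooth function φ equal to 1 on $(-\infty,0]$ and to 0 on $[1,\infty)$, with $-2\le\varphi'\le0$. Put $F_s=\varphi(\Delta/u-s)$.

Almost everywhere $|\nabla\Delta\cdot A_s|\le\|A_s\|$, and so
$$\partial_sF_s+\nabla F_s\cdot A_s=|\varphi'(\Delta/u-s)|\,(1-\nabla\Delta\cdot A_s/u)\ge-2(\|A_s\|/u-1)_+.$$
The function $F_s$ is bounded and Lipschitz, and $p_sA_s$ is a Schwartz function. We may therefore integrate (10) by parts:
$$\frac d{ds}\int F_sp_s\ge-2E(\|A_s\|/u-1)_+-E|B_s|.$$
We have $F_0\ge1_\Gamma$ and $F_1\le1_{\{\Delta\le2u\}}$. Integrating in $s$ and using (11) and (12) gives
$$\int_\Gamma p_0\le\int_{\{\Delta\le2u\}}p_1+\varepsilon,\qquad \varepsilon\preceq\big(TH^{1-4/\alpha}\big)^{1/2}.$$
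Here ε depends neither on Γ nor on the conditioning. Strassen's theorem gives a coupling in which the distance exceeds $2u$ with probability at most ε. Integrating over the conditioning proves (ii). ∎

## 6. Proof of Theorem 1

Glue the couplings along the chain $X,V^1,V^0,Z$. We obtain a coupling in which $Z$ is independent of $X_0$ and
$$P\Big(\|\tilde X-Z\|_T>C\ell^3\big(h^{1/\alpha}+H^{1-1/\alpha}\big)\Big)\preceq\frac T{h^2}+\big(TH^{1-4/\alpha}\big)^{1/2}. \tag{13}$$
For α≤1, both terms containing $H$ are omitted.

(a) If $T\le T'\le2T$, then $\rho_T\le2^{1/\alpha}\rho_{T'}$. It therefore suffices to consider large powers of two. Take
$$H=T,\qquad h\asymp T^{(\alpha+1)/(2\alpha+1)}. \tag{14}$$
Both $(h/T)^{1/\alpha}$ and $T/h^2$ are of order $T^{-1/(2\alpha+1)}$. Both $H^{1-1/\alpha}T^{-1/\alpha}$ and $(TH^{1-4/\alpha})^{1/2}$ equal $T^{-(2-\alpha)/\alpha}$. Thus (13) proves (a).

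(b) Take
$$h\asymp T^{1/2}(\log T)^A,\qquad H\asymp\max\{h,\ T^{\alpha/(4-\alpha)}(\log T)^A\}, \tag{15}$$
with $H\geq h$. For large fixed $A$, the right side of (13), including its logarithmic factor, is $O((\log T)^{-2})$. Since $h^{1-1/\alpha}\le h^{1/\alpha}$, the error threshold in (13) is $\preceq T^\kappa$.

For each large $k$, apply this coupling with $T=2^k$ and with initial law that of $X_{2^k}$. Given $X$, sample the increments of $Z$ on the intervals $[2^k,2^{k+1}]$ independently. On each interval, use their conditional law given the corresponding segment of $X$. On the remaining initial interval, take $Z$ independent of everything else.

By the Markov property, given both paths up to time $2^k$, the next pair of segments has the law of the $k$-th coupling conditioned on its starting point. In that coupling, $Z$ is independent of the starting point. Hence the successive segments of $Z$ are independent, and $Z$ has the required law.

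The failure probabilities are $O(k^{-2})$. By Borel–Cantelli, the error on the $k$-th interval is almost surely $O(2^{k\kappa}k^C)$. Summing over $2^k\le t$ proves (b). ∎

## 7. Proof of Theorem 2

By monotonicity in $T$ and the comparison of $\rho_T$ with $\rho_{T'}$ above, we may again take $T$ to be a power of two.

### 7.1 Part (a): pairs of large jumps

Choose a Lipschitz function $0\le f\le1$, with compact support in $\mathbb R^d\setminus\{0\}$, such that the continuous function $a(x)=\nu_x(f)$ satisfies
$$\pi(a)>0,\qquad \int_{\mathbb T^d}a\,dx\ne\pi(a).$$
The hypothesis gives the second property. A small perturbation of $f$ then ensures the first.

Since $P_ra\to a$ boundedly as $r\to0$, we can fix $\delta\in(0,1]$ such that $\Psi=\int_0^\delta P_ra\,dr$ satisfies $\int\Psi\,dx\ne\delta\pi(a)$.

Let $u\ge T^{1/(2\alpha)}$ and $\vartheta=Tu^{-2\alpha}\le1$. Writing $\Delta\omega_t=\omega_t-\omega_{t-}$, define
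$$N(\omega)=\sum_{0<s\le T-1}\ \sum_{s<t\le s+\delta}f(\Delta\omega_s/u)\,f(\Delta\omega_t/u).$$
The compensation formula, the strong Markov property and the scaling of ν give
$$EN(Z)=(T-1)u^{-2\alpha}\delta\,\pi(a)^2,$$
$$EN(X)=u^{-2\alpha}E\int_0^{T-1}\!\!\int f(\sigma(X_s)y)\,\Psi(X_s+u\sigma(X_s)y)\,\nu(dy)\,ds.$$

We claim that, uniformly in $x$, as $u\to\infty$,
$$\int f(\sigma(x)y)\Psi(x+u\sigma(x)y)\,\nu(dy)\longrightarrow a(x)\int\Psi\,dx.$$
To see this, approximate Ψ uniformly by trigonometric polynomials and apply the Riemann–Lebesgue lemma. The convergence is uniform because $\sigma^{-1}$ is bounded and the functions $f(\sigma(x)\,\cdot)\,d\nu/dy$ form a compact subset of $L^1$.

Lemma 3 now gives $EN(X)=\vartheta\,(\pi(a)\int\Psi\,dx+o(1))$. Hence, for large $T$,
$$|EN(X)-EN(Z)|\ge c\vartheta. \tag{16}$$

Consider a Poisson process on $[0,T]$ of rate $O(u^{-\alpha})$. Its number of pairs at distance at most one has mean $O(\vartheta)$. The second moment of this number is $O(\vartheta+Tu^{-3\alpha}+\vartheta^2)=O(\vartheta)$. Each of $N(X)$ and $N(Z)$ is bounded by such a count.

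Take any coupling, and put $p=P(\|\tilde X-Z\|_T>\varepsilon u)$. On the complementary event, the jumps of $X$ and $Z$ differ by at most $2\varepsilon u$ at every time. For small ε, this implies $|N(X)-N(Z)|\le C\varepsilon N^*$. Here $N^*$ counts pairs of jumps of $Z$ at time distance at most one, both of size at least $\frac u2\operatorname{dist}(0,\operatorname{supp}f)$. In particular, $EN^*\le C\vartheta$.

By (16) and Cauchy–Schwarz,
$$c\vartheta\le C\varepsilon\vartheta+C\sqrt{\vartheta p}.$$
Fixing ε small, we conclude that
$$P(\|\tilde X-Z\|_T>\varepsilon u)\ge cTu^{-2\alpha}.$$
The choices $u=T^{1/\alpha-1/(2\alpha+1)}$ and $u=T^{1/(2\alpha)}$ give the two assertions of (a).

### 7.2 Part (b): the diffusivity correction

Choose a unit vector $e$ with $e\cdot De\ne0$. For a power of two $H\in[h,T]$, put
$$\xi=H^{-1/\alpha}e,\qquad \phi_s=Ee^{i\xi\cdot V^s_H}.$$
The explicit characteristic functions give
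$$-\log|\phi_0|\le CH\big(|\xi|^\alpha+R^{2-\alpha}|\xi|^2\big)\le C,\qquad \phi_1=\phi_0\exp\big(-\tfrac12H^{1-2/\alpha}\,e\cdot D_Re\big).$$
Since $D_R\to D$, for large $T$ we have
$$|\phi_1-\phi_0|\ge cH^{1-2/\alpha}. \tag{17}$$

Suppose that $\alpha>\alpha_1$, and choose $h,H$ as in (14). By Proposition 5,
$$|Ee^{i\xi\cdot\tilde X_T}-\phi_1|+|Ee^{i\xi\cdot Z_T}-\phi_0|\preceq T^{-1/(2\alpha+1)}.$$
The left side is $o(T^{1-2/\alpha})$, because $\alpha>\alpha_1$. On the other hand, $|Ee^{i\xi\cdot\tilde X_T}-Ee^{i\xi\cdot Z_T}|\le3\rho_T$. Together with (17), this proves the bound on $\rho_T$.

Now suppose that $\alpha>\alpha_2$. Choose $h$ as in (15). Let $H$ be the largest power of two not exceeding $\delta T^{\alpha/(4-\alpha)}$, where δ is a small constant. Then $h\le H\le T$ for large $T$. Define
$$S(\omega)=\frac HT\sum_{k=1}^{T/H}\exp\big(i\xi\cdot(\omega_{kH}-\omega_{(k-1)H})\big).$$
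For $\omega=V^s$, the summands are i.i.d. with mean $\phi_s$. By Chebyshev's inequality and (17), for $s=0,1$ and small δ,
$$P\big(|S(V^s)-\phi_s|>\tfrac14|\phi_1-\phi_0|\big)\le CH^{4/\alpha-1}/T\le\tfrac18.$$
Also $|S(\omega)-S(\omega')|\le2|\xi|\,\|\omega-\omega'\|_T$. So every coupling of $V^0$ and $V^1$ satisfies
$$P\big(\|V^0-V^1\|_T\ge cH^{1-1/\alpha}\big)\ge\tfrac34.$$

Given any coupling of $X$ and $Z$, attach $V^1$ and $V^0$ to it using Proposition 5. With probability tending to one, both approximation errors are at most $CR\ell^2\preceq T^{1/(2\alpha)}$. Since $\alpha>\alpha_2$, this is of smaller order than $H^{1-1/\alpha}\asymp T^{(\alpha-1)/(4-\alpha)}$. The triangle inequality completes the proof of (b).

### 7.3 Examples

Let $L$ be isotropic.

For (a), take $b=0$ and $\sigma(x)=s(x)\mathrm{Id}$, with $s$ smooth, positive, periodic and nonconstant. Then $X$ is a time change of an isotropic stable process, with speed $s^\alpha$. Hence $\pi(dx)$ is proportional to $s(x)^{-\alpha}dx$. We have $\nu_x=s(x)^\alpha\nu$, and the strict Cauchy–Schwarz inequality gives
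$$\pi(s^\alpha)=\Big(\int s^{-\alpha}dx\Big)^{-1}<\int s^\alpha dx.$$
Thus the hypothesis of (a) holds.

For (b), take $d\ge2$, $\sigma=\mathrm{Id}$ and $b(x)=(f(x_2),0,\dots,0)$, with $f$ smooth, periodic and nonconstant. The first component of χ depends only on $x_2$. It is nonconstant, since $P_t\chi-\chi=-\int_0^t(P_sb-\pi(b))\,ds$.

The variable $K^\infty$ depends only on $X_0$ and the second coordinate of $L$, while $Q^\infty=L_1$. Reflecting the first coordinate of $L$ preserves its law. So the cross terms in $D_{11}$ vanish, and $D_{11}$ is the second moment of the first component of $K^\infty$.

That component is the value at time one of a bounded martingale whose jumps are those of the first component of $\chi(X_t)$. Nonzero jumps occur with positive probability. Hence $D_{11}>0$. ∎

For α>1, both examples satisfy all the hypotheses of [1]. The exponents are therefore already optimal within Franke's original class.
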